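\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}
\newcommand{\FN}{F_N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbf G}
\newcommand{\gate}{\mathfrak g}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of index realization]{A short proof of index realization for automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masur and Smillie determined which lists of singularities occur for
pseudo-Anosov homeomorphisms. For the free group $\FN$ of rank
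$N\geq 3$, Coulbois and Lustig showed that every non-empty list of
positive numbers in $\frac12\Z$ with sum at most $N-\frac32$ is the
stable index list of a fully irreducible automorphism.

We give a short proof of their theorem. Every list other than
$[\frac12]$ is realized by the composition of two positive graph maps,
each given by one formula. The list $[\frac12]$ needs one further map.
\end{abstract}

\maketitle

\section{Introduction}

Gaboriau, Jaeger, Levitt and Lustig~\cite{GJLL} attach to an
automorphism $\Phi$ of the free group $\FN$ the \emph{index}
\[
\ind(\Phi)=\rank\Fix(\Phi)+\tfrac12\,a(\Phi)-1,
\]
where $a(\Phi)$ is the number of $\Fix(\Phi)$-orbits of attracting
fixed points in $\partial\FN$. It depends only on the
\emph{isogredience class} of $\Phi$, that is, on $\Phi$ up to
conjugation by inner automorphisms. Given $\phi\in\Out(\FN)$, list the
positive indices of the isogredience classes of representatives of
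$\phi^t$. For sufficiently divisible $t$ the result is independent of
$t$ and is called the \emph{stable index list} of $\phi$. By
\cite{GJLL} its sum is at most $N-1$.

For pseudo-Anosov homeomorphisms, the corresponding lists were
determined by Masur and Smillie~\cite{MS}. Handel and
Mosher~\cite[\S1.5, Question~6]{HM} asked which lists occur when $\phi$
is \emph{iwip} (or \emph{fully irreducible}), meaning that no conjugacy
class of a non-trivial proper free factor is periodic under $\phi$. For
sums less than $N-1$ the answer is due to Coulbois and Lustig.

\begin{thm}[\cite{CL1}]\label{thm:main}
Let $N\geq3$, and let $j_1,\ldots,j_\ell\in\frac12\Z$ be positive, with
\[
\frac12\ \leq\ \sum_{k=1}^{\ell}j_k\ \leq\ N-\frac32 .
\]
Then $[j_1,\ldots,j_\ell]$ is the stable index list of an iwip
automorphism $\phi\in\Out(\FN)$, which can be constructed explicitly.
\end{thm}

Earlier, Pfaff~\cite{Pf2} had settled rank three, and J\"ager and
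Lustig~\cite{JL} had examples with list $[N-\frac32]$.

The proof in \cite{CL1} starts from a graph with the required numbers
of gates. It then constructs one map for each edge, one for each gate
turn and one for each illegal turn, distinguishing three cases. The
main difficulty is to exclude periodic Nielsen paths. This is done with
the theory of long turns developed in \cite{CL2}, which assembles the
maps into a \emph{legalizing} one.

We keep this plan and replace the three families of maps, together with
their assembly, by two maps.
\begin{enumerate}
\item The map $h$ sends each edge once around a fixed loop that
  crosses all edges (Section~\ref{sec:h}). In an $h$-image, every
  subpath that avoids the edges responsible for illegal turns has
  bounded length.
\item The map $g$ slides the ends of those edges around a circle, by
  amounts that differ by more than this bound
  (Section~\ref{sec:g}). Two rays that enter the same gate then leave
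  the circle at different times, and so they part at a legal turn.
\end{enumerate}
Both maps preserve an orientation of the edges, which makes the train
track property automatic.

The graph of Section~\ref{sec:graph} is the one used in \cite{CL1} for
two of the three cases. The formula for $h$ extends to all edges at
once a formula that is applied there to one edge at a time, and the
extra map for the list $[\frac12]$ is a variant of one in
\cite[\S5]{CL1}. The notion of a legalizing map and its use in
Section~\ref{sec:proof} come from \cite{CL2}; we reprove the few lines
that we need. Sliding an edge along a chosen path in order to control
Whitehead graphs is a device of Pfaff~\cite{Pf1}; see also \cite{KP}.
In those papers Nielsen paths are excluded by a separate ``prevention
sequence''. The only train track results that we quote are the
standard facts collected in Theorem~\ref{thm:quoted}, on which the
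original proof also depends.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma$ be a finite connected graph whose vertices have valence at
least three. A \emph{direction} at a vertex $v$ is an oriented edge
starting at $v$, and a \emph{turn} is a pair of directions at one
vertex. An edge path $\cdots ee'\cdots$ \emph{crosses} the turn
$\{\bar e,e'\}$, where the bar denotes reversal. We write $|\gamma|$
for the number of edges of a path $\gamma$.

A \emph{gate structure} $\G$ divides the directions at each vertex into
at least two classes, the \emph{gates}. A turn is \emph{legal} if its
directions lie in different gates, and \emph{illegal} otherwise. A path
is legal if it crosses only legal turns. By a \emph{ray} we mean a
legal one-sided infinite edge path. Every legal path extends to a ray.

All our maps $f\colon\Gamma\to\Gamma$ fix every vertex and stretch each
edge uniformly over a non-trivial edge path. We write $Df(e)$ for the
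first edge of $f(e)$. Call $f$ \emph{admissible} if it is a homotopy
equivalence and if, for every direction $e$, the path $f(e)$ is legal
and $Df(e)$ lies in the gate of $e$. An admissible map sends legal
paths to legal paths. Hence admissible maps are closed under
composition and are train track maps in the sense of \cite{BH}.

Call $f$ \emph{filling} if each path $f(e)$ crosses every edge, and if
at each vertex the turns crossed by the paths $f(e)$ form a connected
graph on the set of all directions at that vertex.

To recognize homotopy equivalences, say that a path is \emph{attained}
by $f$ if it is homotopic, relative to its endpoints, to the image of
an edge path. As $f$ fixes the vertices, inverses and concatenations of
attained paths are attained. If all edges are attained, then $f$ is
surjective on $\pi_1\Gamma$. It is then a homotopy equivalence, because
finitely generated free groups are Hopfian.

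\section{The graph and its gates}\label{sec:graph}

Fix $N$ and $j_1,\ldots,j_\ell$ as in Theorem~\ref{thm:main}, and put
$m=2\sum j_k$. Until Proposition~\ref{prop:half} we assume that
$m\geq2$, which excludes only the list $[\frac12]$. Set
\[
r=\lfloor m/2\rfloor,\qquad s=N-1-r .
\]
Since $2\leq m\leq 2N-3$, we have $r\geq1$ and $s\geq1$.

Take an oriented circle $C=c_1\cdots c_\ell$, where $c_k$ runs from
$v_k$ to $v_{k+1}$, with indices modulo $\ell$. Attach $2j_k$
half-edges at each $v_k$, omitting one at $v_1$ if $m$ is odd. Join
these $2r$ half-edges in pairs, in any way, to form oriented edges
$b_1,\ldots,b_r$, the \emph{chords}. Call the resulting graph
$\Gamma_0$. Finally, attach oriented loops $a_1,\ldots,a_s$ at $v_1$.
This gives a graph $\Gamma$ of rank $1+r+s=N$.

Define $\G$ by taking the two gates
\[
\gate_+=\{c_1,a_1,\ldots,a_s\},\qquad
\gate_-=\{\bar c_\ell,\bar a_1,\ldots,\bar a_s\},
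\]
with $\bar a_1$ removed from $\gate_-$ if $m$ is odd. Every remaining
direction is a gate by itself. There are then exactly $2j_k+2$ gates at
$v_k$.

The directions in $\gate_+\cup\gate_-$ other than $c_1$ and
$\bar c_\ell$ will be called \emph{sliding}. The edges $a_i,b_i,c_k$,
with their given orientations, are \emph{positive}, and so are paths
made of them. No gate contains two non-sliding directions, and no gate
contains both a positive and a negative direction. This gives:

\begin{lem}\label{lem:legal}
Two distinct non-sliding directions at a vertex form a legal turn.
Every positive path is legal.\qed
\end{lem}

Let $B_i$ be the shortest positive loop at $v_1$ that crosses $b_i$ and
otherwise stays in $C$. We will use the positive loops
\[
B=C\,B_1\,C\,B_2\cdots C\,B_r\,C
\qquad\text{and}\qquad
W=B\,a_s\cdots a_1 .
\]
The loop $B$ lies in $\Gamma_0$. The loop $W$ crosses every edge of
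$\Gamma$, begins with $c_1$, and crosses $a_1$ only as its last edge.

\section{The first train track map}\label{sec:h}

For each positive edge $e\neq a_1$, write $W=P_eS_e$, where $S_e$
begins at the first occurrence of $e$ in $W$. Define
\[
h(a_1)=W,\qquad h(e)=S_eP_e\,e\quad(e\neq a_1).
\]
In words, $h(e)$ goes once around $W$, starting with $e$, and then
crosses $e$ again.

\begin{prop}\label{prop:h}
The map $h$ is admissible, and each $h(e)$ crosses every edge. If a
subpath of the $h$-image of a ray lies in $\Gamma_0$, then its length
is at most $2|W|$.
\end{prop}

\begin{proof}
The images of positive edges are positive, hence legal. The map $Dh$
sends $a_1$ to $c_1$ and fixes all other directions, so it preserves
each gate.

The loop $W=h(a_1)$ is attained. For $e\neq a_1$ we have
$h(e)\simeq\bar P_eWP_e\,e$, and therefore
\[
e\simeq\bar P_e\,\bar W\,P_e\,h(e).
\]
Every edge $e'$ of $P_e$ satisfies $e'\neq a_1$ and $|P_{e'}|<|P_e|$.
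By induction on $|P_e|$, all positive edges $e\neq a_1$ are attained.
Since $W$ crosses $a_1$ only once, $a_1$ is attained as well. Thus $h$
is admissible.

Each $h(e)$ has length at most $|W|+1$ and crosses every edge, in
particular $a_1$. A subpath lying in $\Gamma_0$ therefore meets at most
two of the blocks $h(e)$ that make up the image of a ray, each in at
most $|W|$ edges.
\end{proof}

\section{The legalizing map}\label{sec:g}

Two distinct rays from the same vertex \emph{part} at the turn formed
by the first edges after their longest common initial path. We say that
two rays form an \emph{illegal pair} if they are distinct and part at
an illegal turn. If two rays part at a legal turn, so do their images
under an admissible map $f$. Consequently:
\begin{equation}\label{eq:pullback}
\text{if $f(\rho),f(\rho')$ is an illegal pair, then so is $\rho,\rho'$.}
\end{equation}
An admissible map $f$ is \emph{legalizing} if $f(\rho),f(\rho')$ is
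never an illegal pair. By \eqref{eq:pullback}, a composition of
admissible maps is legalizing as soon as one factor is.

Put $L=2|W|+1$. Let $g$ be the identity on $\Gamma_0$, and let
\[
g(a_i)=C^{iL}\,B\;a_i\;B\,C^{iL}\qquad(1\leq i\leq s),
\]
with the final factor $BC^{L}$ of $g(a_1)$ omitted if $m$ is odd. The
images of positive edges are positive, and all edges are attained. The
map $Dg$ sends each sliding direction to the non-sliding direction in
its gate and fixes the others. So $g$ is admissible.

\begin{prop}\label{prop:f}
The admissible map $f=g\circ h$ is filling and legalizing.
\end{prop}

\begin{proof}
\emph{Filling.} Each $f(e)$ crosses every edge, since $h(e)$ does and
each $g(e')$ crosses $e'$. The positive path
\[
f(c_1)=B\,g(a_s)\cdots g(a_1)\,c_1
\]
contains $CC$, and in it every edge outside $C$ is preceded and
followed by an edge of $C$. At $v_k$ its turns therefore join
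$\bar c_{k-1}$ to all positive directions, including $c_k$, and join
$c_k$ to all negative directions. This graph is connected.

\smallskip
\emph{Legalizing.} Suppose that $f(\rho),f(\rho')$ is an illegal pair.
By \eqref{eq:pullback}, so is $h(\rho),h(\rho')$. Deleting the common
initial path of the latter, we obtain rays $\alpha,\beta$ whose first
edges are distinct and lie in one gate $\gate_\epsilon$, and for which
$g(\alpha),g(\beta)$ is an illegal pair. One of these first edges is
sliding, say the first edge $x\in\{a_i,\bar a_i\}$ of $\alpha$.

Write $C_+=C$, $C_-=\bar C$, $B_+=B$ and $B_-=\bar B$. Let $R$ be the
ray $C_\epsilon C_\epsilon\cdots$. Since $r\geq1$, the loop
$B_\epsilon$ contains a chord; let $d$ be the number of edges before
the first one. The ray $g(\alpha)$ begins with
$C_\epsilon^{iL}B_\epsilon$. So it follows $R$ for exactly $iL\ell+d$
edges and then leaves $R$ through a chord.

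By Proposition~\ref{prop:h} we can write $\beta=\beta_0\,y\cdots$,
where $\beta_0$ is a possibly trivial path in $\Gamma_0$ with
$|\beta_0|<L$, and $y\in\{a_n,\bar a_n\}$ for some $n$. Then $g(\beta)$
begins with $\beta_0\,g(y)$. There are two possibilities.
\begin{enumerate}
\item The path $\beta_0$ is a power of $C_\epsilon$ (possibly trivial),
  and $y\in\gate_\epsilon$. Then $g(y)$ begins with
  $C_\epsilon^{nL}B_\epsilon$, so $g(\beta)$ follows $R$ for exactly
  $|\beta_0|+nL\ell+d$ edges and leaves through a chord. As
  $|\beta_0|<L$, this number equals $iL\ell+d$ only if $n=i$ and
  $\beta_0$ is trivial. That is impossible, because $\beta$ does not
  begin with $x$.
\item Otherwise $g(\beta)$ follows $R$ for at most $|\beta_0|<L$ edges.
  It leaves $R$ through an edge of $\beta_0$, or else through
  $Dg(y)\notin\gate_\epsilon$. Neither of these is sliding.
\end{enumerate}
In both cases $g(\alpha)$ and $g(\beta)$ leave $R$ at different times,
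and through non-sliding directions. They therefore part where the first
of them leaves $R$, at a turn formed by two non-sliding directions.
This turn is legal by Lemma~\ref{lem:legal}, a contradiction.
\end{proof}

The remaining list $[\frac12]$ is obtained from the list $[1]$ by
merging two gates.

\begin{prop}\label{prop:half}
For every $N\geq3$, the rose of rank $N$ has a gate structure with
three gates and an admissible map that is filling and legalizing.
\end{prop}

\begin{proof}
Carry out the construction above for the list $[1]$, which is allowed
since $N\geq3$. Then $\Gamma$ is the rose with petals
$c,b,a_1,\ldots,a_s$, we have $B=cbc$, and the gates of $\G$ are
$\gate_+$, $\gate_-$, $\{b\}$ and $\{\bar b\}$. Let $\G'$ have the
three gates $\gate_+$, $\gate_-$ and $\{b,\bar b\}$. The positive words
that define $h$ and $g$ do not contain $bb$, so $h$, $g$ and $f$ are
admissible for $\G'$ too. Define
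\[
p(a_1)=c\,b\,c,\qquad p(b)=b\,a_1\,\bar b,
\]
and let $p$ fix the other petals. Both words are $\G'$-legal and $Dp$
preserves each gate of $\G'$. The edges $c$, $b$, $a_1$ are attained,
in this order, and the remaining ones are fixed. So $p$ is admissible
for $\G'$.

Let $\rho,\rho'$ be rays for $\G'$. They are also rays for $\G$. By
Proposition~\ref{prop:f}, if $f(\rho),f(\rho')$ is an illegal pair for
$\G'$, then these rays part at $\{b,\bar b\}$. In that case their
$p$-images continue, after a common initial path, with $b\,a_1\bar b$
and $b\,\bar a_1\bar b$. So they part at the legal turn
$\{a_1,\bar a_1\}$. Together with \eqref{eq:pullback}, this shows that
$p\circ f$ is legalizing for $\G'$.

Hence $f\circ p\circ f$ is legalizing for $\G'$. It is filling because
$f$ is filling and each path $p(f(e))$ crosses every edge.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

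We recall some terms for a train track map $f$. Two directions at a
vertex lie in the same \emph{intrinsic gate} if some power of $Df$
identifies them. The \emph{local Whitehead graph} at $v$ has the
directions at $v$ as vertices, and as edges the turns crossed by some
$f^t(e)$. A \emph{periodic Nielsen path} is a non-trivial reduced path
that is homotopic, relative to its endpoints, to its image under some
$f^t$ with $t\geq1$. Its endpoints need not be vertices.

\begin{thm}\label{thm:quoted}
Let $f\colon\Gamma\to\Gamma$ be a train track representative of
$\phi\in\Out(\FN)$ such that each $f(e)$ crosses every edge.
\begin{enumerate}
\item\label{q:inp} If $f$ has a periodic Nielsen path, then there are
  $t\geq1$ and non-trivial paths $\alpha,\beta,\tau$, legal for the
  intrinsic gates, with $f^t(\alpha)=\tau\alpha$ and
  $f^t(\beta)=\tau\beta$, where $\alpha$ and $\beta$ start with
  distinct directions in the same intrinsic gate.
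\item\label{q:iwip} If $f$ has no periodic Nielsen path and all local
  Whitehead graphs are connected, then $\phi$ is iwip.
\item\label{q:index} If $f$ has no periodic Nielsen path and $\phi$ is
  iwip, then the stable index list of $\phi$ has one entry
  $\frac{q}{2}-1$ for each periodic vertex with $q\geq3$ intrinsic
  gates, and no other entries.
\end{enumerate}
\end{thm}

Part~(\ref{q:inp}) is \cite[Lemma~3.4]{BH}, applied to a power of $f$.
Part~(\ref{q:iwip}) is \cite[Proposition~4.1]{Pf1}; see also
\cite[Proposition~5.1]{JL}. Part~(\ref{q:index}) is the usual
computation of the index from a train track map \cite{GJLL,HM}. It is
stated in this form, with the opposite sign convention, in
\cite[\S2]{MP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:f} and~\ref{prop:half} give a graph of rank $N$
with vertices $v_1,\ldots,v_\ell$, a gate structure with $2j_k+2$ gates
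at $v_k$, and an explicit admissible map that is filling and
legalizing. Denote this map by $f$ in either case, and let $\phi$ be
the outer automorphism that it represents.

The intrinsic gates of $f$ are the given gates. Indeed, $Df$ preserves
each gate, so no power of it identifies directions in different gates.
Conversely, let $e,e'$ lie in one gate, and extend them to rays. If
$Df(e)\neq Df(e')$, the images of these rays would form an illegal
pair. So $Df(e)=Df(e')$.

Suppose that $f$ has a periodic Nielsen path. Take
$t,\alpha,\beta,\tau$ as in Theorem~\ref{thm:quoted}(\ref{q:inp}), and
extend $\alpha$ and $\beta$ to rays. Their images under $f^t$ begin
with $\tau\alpha$ and $\tau\beta$, so they form an illegal pair. This
is impossible, since $f^t$ is legalizing.

As $f$ is filling, its local Whitehead graphs are connected. By
Theorem~\ref{thm:quoted}(\ref{q:iwip}), $\phi$ is iwip. Each $v_k$ is
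fixed and has $2j_k+2\geq3$ intrinsic gates, so by
Theorem~\ref{thm:quoted}(\ref{q:index}) the stable index list of $\phi$
is $[j_1,\ldots,j_\ell]$.
\end{proof}

\section{Discussion}

\subsection{An example}
For $N=3$ and the list $[\frac32]$, the graph is the rose on $a,b,c$,
and $\{a,c\}$ is the only gate with more than one direction. Here
$B=cbc$, $W=cbca$ and $L=9$. Thus
\[
h\colon\ a\mapsto cbca,\quad b\mapsto bcacb,\quad c\mapsto cbcac,
\qquad\qquad g\colon\ a\mapsto c^{10}bca,
\]
and the list is realized by
\[
a\mapsto cbc^{11}bca,\qquad b\mapsto bc^{11}bcacb,\qquad
c\mapsto cbc^{11}bcac .
\]

\subsection{Why one list is treated separately}
For every list except $[\frac12]$, our map $f$ sends positive edges to
positive paths. The map in Proposition~\ref{prop:half} cannot be chosen
with this property. If it were, then no gate would contain both a
positive and a negative direction, because a legalizing map identifies
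all directions in a gate. With only three gates we could then assume,
after reversing all orientations if necessary, that the positive
directions form a single gate. But a homotopy equivalence sends two
distinct positive rays to distinct rays. These images would be positive
and would therefore form an illegal pair.

\end{document}
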